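\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{model}{Model}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\my}{\mathbf{Y}}
\newcommand{\msig}{\boldsymbol{\Sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\theta^\star}
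\newcommand{\bt}{\bar{\theta}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Filter}{\mathsf{Filter}}
\newcommand{\BallMin}{\mathsf{BallMin}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Restart}{\mathsf{Restart}}

\title{Robust Regression Without Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambulapati, Li, Schramm, and Tian proved four theorems on fast regression under strong contamination, using an accelerated method for biased gradients and an alternation between outlier removal and least squares. We derive all four from one elementary statement: a convex Lipschitz loss can be robustly minimized over a ball by filtering the covariates and then running ordinary stochastic gradient descent. Least squares reduces to this statement after a rescaling of the samples. The proof is self-contained apart from textbook inequalities.

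The shorter proof also gives stronger bounds. With $n=\tO(d/\eps)$ samples, our algorithms run in time $\tO(nd)$, with no polynomial factor in the condition number $\kappa$. For linear regression with hypercontractive covariates and noise of variance $\sigma^2$, the error is $O(\sigma\sqrt{\kappa\eps})$ whenever $\eps\kappa$ is below a constant.
\end{abstract}

\section{Introduction}

To fit a generalized linear model (GLM) is to estimate the minimizer of
\[
\theta\mapsto \E\,\gamma(\ip{X}{\theta},y)
\]
from $n$ samples of $(X,y)\in\R^d\times\R$. Least squares, logistic regression, and support vector machines correspond to different choices of the link function $\gamma$. In the \emph{strong contamination model}, an adversary inspects the samples and replaces an $\eps$-fraction of them. The goal is an error that does not grow with $d$, in time close to the input size $nd$.

Jambulapati, Li, Schramm, and Tian \cite{JLST21} gave four such results: one for smooth GLMs, one for Moreau envelopes of Lipschitz GLMs, and two incomparable ones for linear regression. These are their Theorems 1--4, stated formally as their Theorems 5--8. We prove all four by one short argument.

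\subsection{Our results}

Write $\msig=\E[XX^\top]$. The notation $\tO$ hides logarithmic factors in the problem parameters, including the failure probability $\delta$ and the initial distance to the solution.

\paragraph{Lipschitz GLMs.} Our first theorem does not require smoothness.

\begin{theorem}[informal, see Theorem~\ref{thm:glm} and Corollary~\ref{cor:env}]\label{thm:infglm}
Let $\gamma(\cdot,y)$ be convex and $1$-Lipschitz, and let $\msig\preceq L\id$. From $n=\tO(d/\eps)$ $\eps$-corrupted samples, in time $\tO(nd)$ and with probability $1-\delta$, one can estimate the minimizer of the population loss plus $\frac\mu2\norm{\theta}_2^2$ to within $\ell_2$ distance $O(\sqrt{L\eps}/\mu)$. The same holds when the population loss is replaced by its Moreau envelope with any parameter $\lambda>0$.
\end{theorem}

Theorems 1 and 2 of \cite{JLST21} assume that $\eps\kappa^2$ is small, and state error $O(\sqrt{\kappa\eps/\mu})$ in time $\tO(nd\sqrt\kappa)$ and $\tO(nd\sqrt\kappa/\eps)$ respectively. In the first, $\kappa=\max(1,L/\mu)$, so Theorem~\ref{thm:infglm} implies it. In the second, $\kappa=\max(1,1/(\lambda\mu))$ and the dependence on $L$ is not displayed. Theorem~\ref{thm:infglm} implies that bound whenever $L=O(\max(\mu,1/\lambda))$. The bound must be read with this restriction, since no estimator improves on $\sqrt{L\eps}/\mu$ (Remark~\ref{rem:lb}).

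\paragraph{Linear regression.} Our second theorem implies both Theorems 3 and 4 of \cite{JLST21}.

\begin{theorem}[informal, see Theorem~\ref{thm:reg}]\label{thm:infreg}
Let $X$ be $2$-to-$4$ hypercontractive with $\mu\id\preceq\msig\preceq L\id$, and let $y=\ip{X}{\st}+\xi$ for independent noise $\xi$ of mean zero and variance at most $\sigma^2$. Let $\kappa=L/\mu$, and suppose $\eps\kappa$ is below a constant. From $n=\tO(d/\eps)$ $\eps$-corrupted samples, in time $\tO(nd)$ and with probability $1-\delta$, one can find $\theta$ with $\norm{\theta-\st}_{\msig}=O(\sigma\sqrt{\kappa\eps})$.
\end{theorem}

The table compares the guarantees, omitting constants and logarithms. ERM denotes a call to a least squares solver. The two middle rows also assume a fourth moment bound on the noise.

\begin{center}\small
\begin{tabular}{lllll}
\hline
 & Samples & Time & Error & Condition\\
\hline
\cite[Thm.~3]{JLST21} & $d/\eps$ & $nd\sqrt\kappa$ & $\sigma\kappa\sqrt\eps$ & $\eps\kappa^2\lesssim1$\\
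\cite[Thm.~4]{JLST21} & $d^2/\eps^3+d/\eps^4$ & $(nd+\mathrm{ERM})/\eps$ & $\sigma\sqrt{\kappa\eps}$ & $\eps\kappa\lesssim1$\\
\cite{ABCS26}, Gaussian $X$ & $d/\eps^4$ & $nd\sqrt\kappa/\eps$ & $\sigma\sqrt{\kappa\eps}$ & $\eps\kappa\lesssim1$\\
Theorem~\ref{thm:infreg} & $d/\eps$ & $nd$ & $\sigma\sqrt{\kappa\eps}$ & $\eps\kappa\lesssim1$\\
\hline
\end{tabular}
\end{center}

We obtain these guarantees with new algorithms. We neither use nor reprove the intermediate result of \cite{JLST21} on acceleration with an abstract noisy gradient oracle.

\subsection{Prior work}

Efficient robust estimation in high dimensions was developed in \cite{DKK16,LRV16} and extended to stochastic optimization in \cite{PSBR20,DKK19}. Cherapanamjeri et al.\ \cite{CAT20} gave a nearly-linear time method for linear regression. Bakshi and Prasad \cite{BP21} obtained error independent of $\kappa$ by sum-of-squares methods, at a larger cost in samples and time.

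The most recent treatment of the rate $\sigma\sqrt{\kappa\eps}$ that we know is by Adil, B{\l}asiok, Chen, and Sridharan \cite{ABCS26}. They keep the alternating algorithm of \cite{JLST21} and trace its $d^2$ sample complexity to the failure probability of a matrix Chernoff bound, which they improve for Gaussian covariates. They also give evidence that neither this rate nor the condition on $\eps\kappa$ can be improved by efficient algorithms using few samples.

The closest work in method is by Pensia, Jog, and Loh \cite{PJL20}, to whom we owe the plan of filtering the covariates and then minimizing a Lipschitz loss. They analyze Huber regression with centered, well-conditioned covariates. Sasai and Fujisawa \cite{SF21} track the condition number of a similar estimator for centered sub-Gaussian covariates. For halfspaces, outlier removal appears already in \cite{KLS09}, and \cite{ABL17} combines it with hinge loss minimization over shrinking balls. Excess risk of order $\sqrt\eps$ for robust convex problems is known from \cite{DKK19,GLZW24,LDD25}. In particular, \cite{LDD25} treats Lipschitz GLMs with $\tO(d/\eps)$ samples, calling a robust mean estimator at each iteration. Our contributions are the reduction of least squares to a single Lipschitz primitive, and a short proof of that primitive with $\tO(nd)$ runtime. We credit the smaller ingredients where they appear.

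\subsection{Techniques}

\paragraph{Lipschitz losses.} If the link is $1$-Lipschitz, the influence of a sample is controlled by its covariate alone. So we first delete $O(\eps n)$ samples to make the empirical second moment of the covariates $O(L)$. On a ball of radius $D$, the remaining empirical loss then agrees with the population loss up to a constant shift and an error $O(D\sqrt{L\eps})$. What is left is an ordinary convex problem. Its stochastic gradients have mean squared norm $O(Ld)$, so $n\ge d/\eps$ steps of stochastic gradient descent (SGD), costing $O(d)$ each, solve it to the same accuracy. The optimizer never sees a biased gradient, and there is nothing to accelerate.

\paragraph{Linear regression.} Suppose $\norm{\bt-\st}_{\msig}\le R$, and let $r=y-\ip{X}{\bt}$. Up to a constant, the squared loss at $\bt+\Delta$ is $\frac12\ip{X}{\Delta}^2-r\ip{X}{\Delta}$. We replace only the quadratic term by a Huber function with threshold $\tau=\Theta(R)$. Leaving the linear term alone avoids the bias that Huber regression has for skewed noise and uncentered covariates. The new loss is $(|r|+\tau)$-Lipschitz in $\ip{X}{\Delta}$, so it is a $1$-Lipschitz GLM in the covariate $(|r|+\tau)X$. Minimizing it shrinks $R$ by a constant factor, and we repeat.

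The center $\bt$ depends on the data. We round it to a grid and take a union bound, which costs nothing because the sample is atypical with probability only $e^{-\Omega(\eps n)}$. These steps replace the identifiability proof, the alternation, and the uniform fourth moment estimates used in \cite{JLST21,ABCS26}.

\section{Preliminaries}

Section~\ref{ssec:notation} fixes notation and Section~\ref{ssec:models} states the models. Section~\ref{ssec:filter} states two facts about second moments, both proved in Appendix~\ref{app:proofs}.

\subsection{Notation}\label{ssec:notation}

We write $\norm{u}_{\mm}=\sqrt{u^\top\mm u}$, and $\ball(\bt,D)$ for the Euclidean ball with center $\bt$ and radius $D$. Throughout, $\eps,\delta\in(0,\frac12]$, and $C$ is a sufficiently large universal constant. The parameters of each model are known to the algorithm. Arithmetic, rounding, drawing a random number, and evaluating $\gamma$ or a subgradient $\gamma'$ in its first argument take unit time. We abbreviate
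\[
\cT(\delta)=nd\log(n)\bigl(\log^2 n+\log(1/\delta)\bigr).
\]

We use three textbook facts \cite{Ver18,Bha97}.
\begin{itemize}
\item \emph{Bernstein's inequality.} If $W_1,\dots,W_n$ are i.i.d.\ with $|W_i|\le m$ and $\E W_i^2\le s^2$, their average differs from $\E W_1$ by more than $t$ with probability at most $2\exp(-nt^2/(2s^2+\frac43mt))$.
\item \emph{Nets.} For $0<\rho\le1$, a ball of radius $D$ in $\R^d$ contains a $\rho D$-net of size at most $(3/\rho)^d$.
\item \emph{The Golden--Thompson inequality.} $\Tr e^{\ma+\mathbf B}\le\Tr(e^{\ma}e^{\mathbf B})$ for symmetric $\ma,\mathbf B$.
\end{itemize}

\subsection{Statistical models}\label{ssec:models}

\begin{model}[strong contamination]\label{mod:cont}
First, $n$ \emph{clean} samples are drawn independently from the law of $(X,y)$. An adversary who sees all of them replaces at most $\eps n$. The algorithm receives the result, $\{(X_i,y_i)\}_{i\in[n]}$.
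\end{model}

An event is \emph{typical} if it depends only on the clean samples and has probability at least $1-e^{-\eps n/2}$. A statement made \emph{on} such an event holds for every clean sample in the event and every corruption of it. Any probability in the statement then refers to the algorithm's coins.

\begin{model}[Lipschitz GLM]\label{mod:glm}
We have $\E[XX^\top]\preceq L\id$, and $\gamma(\cdot,y)$ is convex and $1$-Lipschitz for every label $y$, clean or corrupted. The population loss is $F(\theta)=\E[\gamma(\ip{X}{\theta},y)-\gamma(0,y)]$.
\end{model}

Subtracting $\gamma(0,y)$ makes $F$ finite and does not move minimizers. The function $F$ is convex, and it is $\sqrt L$-Lipschitz because $\E|\ip{X}{u}|\le\sqrt L\norm{u}_2$.

\begin{model}[linear regression]\label{mod:reg}
We have $y=\ip{X}{\st}+\xi$ and $\mu\id\preceq\msig=\E[XX^\top]\preceq L\id$, and we set $\kappa=L/\mu$. For some $H\ge1$ and $\sigma>0$,
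\[
\E\ip{X}{u}^4\le H\norm{u}_{\msig}^4\ \text{ for all }u,\qquad \E[\xi X]=0,\qquad \E[\xi^2XX^\top]\preceq\sigma^2L\id.
\]
\end{model}

The last two conditions hold if $\xi$ is independent of $X$, with mean zero and variance at most $\sigma^2$. So Model~\ref{mod:reg} contains both regression models of \cite{JLST21}.

\subsection{Subsets with bounded second moment}\label{ssec:filter}

Most of a clean sample has bounded second moment, and a set with this property can be found quickly after corruption. Statements of both kinds are known \cite{DKP20,DHL19}. We give short proofs so that no difficulty is left to a citation.

\begin{proposition}\label{prop:subset}
Let $X_1,\dots,X_n$ be i.i.d.\ with $\E[X_iX_i^\top]\preceq L\id$, and let $n\ge d\log(d)/\eps$. With probability at least $1-e^{-\eps n}$, some $G_0\subseteq[n]$ omits at most $5\eps n$ indices and has $\sum_{i\in G_0}X_iX_i^\top\preceq11Ln\id$.
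\end{proposition}

\begin{proposition}\label{prop:filter}
Let $v_1,\dots,v_n\in\R^d$ with $n\ge\max(d,2)$. Suppose $\sum_{i\in G}v_iv_i^\top\preceq\id$ for an unknown set $G\subseteq[n]$, and let $B=[n]\setminus G$. In time $O(\cT(\delta))$, $\Filter$ (Algorithm~\ref{alg:filter}) returns a set $S\subseteq[n]$ that omits at most $2|B|$ indices. With probability at least $1-\delta$, it satisfies $\sum_{i\in S}v_iv_i^\top\preceq256\,\id$.
\end{proposition}

Put $C_0=11\cdot256$. We call $S\subseteq[n]$ \emph{filtered} if it omits at most $12\eps n$ indices and the observed covariates satisfy $\frac1n\sum_{i\in S}X_iX_i^\top\preceq C_0L\id$.

\section{Lipschitz losses on a ball}

Section~\ref{ssec:uniform} shows that any filtered set represents the population loss on a ball. Section~\ref{ssec:ballmin} turns this into an algorithm, and Section~\ref{ssec:restart} shows how to apply it repeatedly to the same data.

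\subsection{Uniform approximation}\label{ssec:uniform}

Work in Models~\ref{mod:cont} and~\ref{mod:glm}, and fix a ball $\ball=\ball(\bt,D)$. Define
\[
f_\theta(X,y)=\gamma(\ip{X}{\theta},y)-\gamma(\ip{X}{\bt},y),\qquad F_S(\theta)=\frac1n\sum_{i\in S}f_\theta(X_i,y_i),
\]
so that $\E f_\theta=F(\theta)-F(\bt)$. The next proof uses clipping, as in the analysis of trimmed means \cite{LM21}.

\begin{lemma}\label{lem:uniform}
With probability at least $1-2(3/\sqrt\eps)^de^{-\eps n}$ over the clean samples, for every corruption and every filtered set $S$,
\[
\sup_{\theta\in\ball}|F_S(\theta)-\E f_\theta|=O(D\sqrt{L\eps}).
\]
\end{lemma}

\begin{proof}
Let $s=D\sqrt L$ and $m=s/\sqrt\eps$. For $\theta\in\ball$ we have $|f_\theta|\le|\ip{X}{\theta-\bt}|$. Hence $\E f_\theta^2\le s^2$, and $\frac1n\sum_{i\in S}f_\theta(X_i,y_i)^2\le C_0s^2$ for filtered $S$. Let $\bar f_\theta$ be $f_\theta$ clipped to $[-m,m]$, so that $|f_\theta-\bar f_\theta|\le f_\theta^2/m$.

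Fix a $D\sqrt\eps$-net of $\ball$ of size at most $(3/\sqrt\eps)^d$. By Bernstein's inequality and a union bound, with the stated probability the clean average of $\bar f_\theta$ is within $3s\sqrt\eps$ of $\E\bar f_\theta$ at every net point $\theta$. At such a point:
\begin{itemize}
\item $|\E f_\theta-\E\bar f_\theta|\le s^2/m=s\sqrt\eps$.
\item Replacing $\eps n$ samples and dropping $12\eps n$ terms moves the clean average of $\bar f_\theta$ by at most $14\eps m=14s\sqrt\eps$. The result is $\frac1n\sum_{i\in S}\bar f_\theta(X_i,y_i)$.
\item This last quantity is within $C_0s^2/m=C_0s\sqrt\eps$ of $F_S(\theta)$.
\end{itemize}
This proves the bound on the net. It extends to $\ball$ because $F$ is $\sqrt L$-Lipschitz and, by Cauchy--Schwarz, $F_S$ is $\sqrt{C_0L}$-Lipschitz.
\end{proof}

\subsection{Minimizing over a ball}\label{ssec:ballmin}

\begin{algorithm}[ht]
\caption{$\BallMin(\ball(\bt,D),\nu,\delta)$}
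\begin{algorithmic}[1]
\STATE $S\gets\Filter(\{X_i/\sqrt{11Ln}\}_{i\in[n]},\delta/2)$, $V\gets\sqrt{3C_0Ld}$, $\eta\gets D/(V\sqrt n)$
\FOR{each of $\lceil\log_2(2/\delta)\rceil$ independent runs}
\STATE $\theta_1\gets\bt$
\FOR{$t=1,\dots,n$}
\STATE Draw $i\in[n]$ uniformly, and set $g_t\gets\one_{i\in S}\,\gamma'(\ip{X_i}{\theta_t},y_i)X_i+\nu\theta_t$
\STATE $\theta_{t+1}\gets$ the projection of $\theta_t-\eta g_t$ onto $\ball(\bt,D)$
\ENDFOR
\STATE Record $\frac1n\sum_{t\in[n]}\theta_t$
\ENDFOR
\RETURN the recorded point with the least value of $F_S(\theta)+\frac\nu2\norm{\theta}_2^2$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:ball}
There is a universal constant $C_1\ge1$ with the following property. In Models~\ref{mod:cont} and~\ref{mod:glm}, let $n\ge Cd\log(d/\eps)/\eps$. Fix a ball $\ball=\ball(\bt,D)$ and $\nu\ge0$ with $\nu\norm{\theta}_2\le5\sqrt L$ on $\ball$, and let $J(\theta)=F(\theta)+\frac\nu2\norm{\theta}_2^2$. On a typical event, with probability at least $1-\delta$, $\BallMin$ returns $\hat\theta\in\ball$ with
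\[
J(\hat\theta)\le\min_{\theta\in\ball}J(\theta)+C_1D\sqrt{L\eps}.
\]
The runtime is $O(\cT(\delta))$.
\end{proposition}

\begin{proof}
\emph{Correctness.} Intersect the event of Proposition~\ref{prop:subset}, applied to the clean covariates, with that of Lemma~\ref{lem:uniform}. By the bound on $n$, the intersection is typical. Apply Proposition~\ref{prop:filter} with $G$ the uncorrupted indices of $G_0$, so that $|B|\le6\eps n$. It shows that $S$ is filtered with probability at least $1-\delta/2$. Assume that it is.

Let $\hat J(\theta)=F_S(\theta)+\frac\nu2\norm{\theta}_2^2$, and let $u$ minimize this convex function on $\ball$. Given $\theta_t$, the vector $g_t$ is an unbiased subgradient of $\hat J$, and $\E\norm{g_t}_2^2\le2C_0Ld+50L\le V^2$. Projection does not increase the distance to $u$, so
\[
\E\norm{\theta_{t+1}-u}_2^2\le\E\norm{\theta_t-u}_2^2-2\eta\,\E[\hat J(\theta_t)-\hat J(u)]+\eta^2V^2.
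\]
Summing over $t$ and using convexity, the expected suboptimality of each recorded point is at most
\[
\frac{D^2}{2\eta n}+\frac{\eta V^2}{2}=\frac{DV}{\sqrt n}\le D\sqrt{3C_0L\eps}.
\]
By Markov's inequality, the best run is within twice this bound with probability at least $1-\delta/2$. By Lemma~\ref{lem:uniform}, $\hat J$ and $J-F(\bt)$ differ by $O(D\sqrt{L\eps})$ on $\ball$, and the claim follows.

\emph{Runtime.} There is one call to $\Filter$. Each run, and the evaluation of its output, costs $O(nd)$.
\end{proof}

\subsection{Restarting}\label{ssec:restart}

Fix a target $\st$ and a matrix $\alpha\id\preceq\mm\preceq\beta\id$ with $\alpha>0$ and $\beta/\alpha\le1/\eps$. Only $\beta$ needs to be known.

\begin{definition}
A procedure $\Step(\bt,R,\delta)$ \emph{shrinks at radius $R$} if the following holds for each fixed $\bt$ with $\norm{\bt-\st}_{\mm}\le R$. On a typical event, which may depend on $\bt$ and $R$, it returns $\theta$ with $\norm{\theta-\st}_{\mm}\le R/4$ with probability at least $1-\delta$.
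\end{definition}

\begin{algorithm}[ht]
\caption{$\Restart(\Step,\theta_0,R_0,R_{\min},K,\delta)$}
\begin{algorithmic}[1]
\STATE $\theta\gets\theta_0$, $R\gets R_0$
\WHILE{$R>R_{\min}$}
\STATE $\bt\gets\theta$ with each coordinate rounded to the nearest multiple of $2R/\sqrt{\beta d}$
\STATE $\theta\gets\Step(\bt,2R,\frac{\delta}{2K})$, $R\gets R/2$
\ENDWHILE
\RETURN $\theta$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:restart}
Suppose $\norm{\theta_0-\st}_{\mm}\le R_0$, and $\Step$ shrinks at every radius in $[R_{\min},2R_0]$. Let $K\ge\log_2(R_0/R_{\min})$ be a positive integer, and let
\begin{equation}\label{eq:n}
n\ge\frac{C}{\eps}\Bigl(d\log\frac d\eps+\log\frac K\delta\Bigr).
\end{equation}
Then $\Restart$ calls $\Step$ at most $K$ times. With probability at least $1-\delta$, it returns $\theta$ with $\norm{\theta-\st}_{\mm}\le R_{\min}$.
\end{lemma}

\begin{proof}
The loop visits at most $K$ values of $R$, and they do not depend on the data. For each, consider the grid points $\bt$ with $\norm{\bt-\st}_{\mm}\le2R$. Every coordinate of such a point lies in a fixed interval of length $4R/\sqrt\alpha$, so there are at most $(1+2\sqrt{\beta d/\alpha})^d\le(3\sqrt{d/\eps})^d$ of them. The typical events of all these pairs $(\bt,2R)$ hold together except with probability $K(3\sqrt{d/\eps})^de^{-\eps n/2}\le\delta/2$. Assume that they do.

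If $\norm{\theta-\st}_{\mm}\le R$ at the start of an iteration, rounding moves $\theta$ by at most $R$ in this norm. So $\bt$ is one of the points just counted, and $\Step$ returns a point within $R/2$ of $\st$ except with probability $\delta/(2K)$. The lemma follows by induction.
\end{proof}

\section{Linear regression}

In this section we work in Models~\ref{mod:cont} and~\ref{mod:reg}, with $\mm=\msig$, $\alpha=\mu$, and $\beta=L$. We build a shrinking step in Section~\ref{ssec:regstep} and conclude in Section~\ref{ssec:regfull}.

\subsection{Shrinking the distance to $\st$}\label{ssec:regstep}

Given $\bt$ and $R$, set $\tau=10\sqrt H\,R$. Let $h$ be the Huber function \cite{Hub64}, equal to $t^2/2$ for $|t|\le\tau$ and to $\tau|t|-\tau^2/2$ otherwise. It is convex and $\tau$-Lipschitz, and
\begin{equation}\label{eq:huber}
0\le\frac{t^2}2-h(t)\le\frac{t^4}{2\tau^2}.
\end{equation}
The procedure $\Step(\bt,R,\delta)$ maps each sample $(X,y)$ to $(wX,r)$, where
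\[
r=y-\ip{X}{\bt},\qquad w=|r|+\tau.
\]
It runs $\BallMin(\ball(0,R/\sqrt\mu),0,\delta)$ on the new samples, with link and second moment bound
\[
\gamma(v,r)=h(v/w)-rv/w,\qquad \widetilde L=3L(\sigma^2+101HR^2).
\]
If the output is $\hat\Delta$, it returns $\bt+\hat\Delta$.

\begin{lemma}\label{lem:regstep}
Suppose $H\kappa\eps\le(4608\,C_1)^{-2}$ and $n\ge Cd\log(d/\eps)/\eps$. Then $\Step$ shrinks at every radius $R\ge512\,C_1\sigma\sqrt{\kappa\eps}$.
\end{lemma}

\begin{proof}
Fix $\bt$ such that $\Delta^\star=\st-\bt$ has $\norm{\Delta^\star}_{\msig}\le R$. Then $\Delta^\star\in\ball(0,R/\sqrt\mu)$, and for the uncorrupted distribution $r=\xi+\ip{X}{\Delta^\star}$.

\emph{The new samples form a Lipschitz GLM.} They are an $\eps$-corruption of i.i.d.\ copies of $(wX,r)$. The link is convex in $v$, with slope at most $(\tau+|r|)/w=1$ in absolute value. For a unit vector $u$, Cauchy--Schwarz and hypercontractivity give $\E[\ip{X}{\Delta^\star}^2\ip{X}{u}^2]\le HR^2L$. Therefore
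\[
\E\ip{wX}{u}^2\le3\,\E\bigl[(\xi^2+\ip{X}{\Delta^\star}^2+\tau^2)\ip{X}{u}^2\bigr]\le\widetilde L.
\]
Since $\E[rX]=\msig\Delta^\star$, the population loss is the convex function
\[
P(\Delta)=\E\,h(\ip{X}{\Delta})-\Delta^\top\msig\Delta^\star.
\]
By Proposition~\ref{prop:ball}, on a typical event and with probability at least $1-\delta$,
\begin{equation}\label{eq:upper}
P(\hat\Delta)-P(\Delta^\star)\le C_1\frac{R}{\sqrt\mu}\sqrt{\widetilde L\eps}\le C_1R\bigl(2\sigma\sqrt{\kappa\eps}+18R\sqrt{H\kappa\eps}\bigr)\le\frac{R^2}{128}.
\end{equation}

\emph{The population loss grows away from $\Delta^\star$.} By \eqref{eq:huber} and hypercontractivity,
\[
P(\Delta)-P(\Delta^\star)\ge\frac12\norm{\Delta-\Delta^\star}_{\msig}^2-\frac{\norm{\Delta}_{\msig}^4}{200R^2}.
\]
When $\norm{\Delta-\Delta^\star}_{\msig}=R/4$, we have $\norm{\Delta}_{\msig}^4\le(5R/4)^4\le3R^4$, so the right side is at least $(\frac1{32}-\frac3{200})R^2>R^2/64$. By convexity, $P(\Delta)-P(\Delta^\star)>R^2/64$ at all larger distances too. Comparing with \eqref{eq:upper} gives $\norm{\hat\Delta-\Delta^\star}_{\msig}<R/4$.
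\end{proof}

\subsection{Full algorithm}\label{ssec:regfull}

\begin{theorem}\label{thm:reg}
In Models~\ref{mod:cont} and~\ref{mod:reg}, suppose $H\kappa\eps$ is at most a sufficiently small universal constant. Suppose we are given $\theta_0$ and $R_0$ with $\norm{\theta_0-\st}_{\msig}\le R_0$. Let $K=\lceil\log_2(2+R_0/(\sigma\sqrt{\kappa\eps}))\rceil$, and let $n$ satisfy \eqref{eq:n}. There is an algorithm that runs in time $O(K\,\cT(\delta/K))$ and, with probability at least $1-\delta$, returns $\theta$ with
\[
\norm{\theta-\st}_{\msig}=O(\sigma\sqrt{\kappa\eps}).
\]
\end{theorem}

\begin{proof}
We have $\beta/\alpha=\kappa\le1/\eps$. Apply Lemma~\ref{lem:restart} to the step of Lemma~\ref{lem:regstep}, with $R_{\min}=512\,C_1\sigma\sqrt{\kappa\eps}$. Each step costs $O(nd)$ plus one call to $\BallMin$.
\end{proof}

\section{Lipschitz generalized linear models}

We now work in Models~\ref{mod:cont} and~\ref{mod:glm}. Section~\ref{ssec:regloss} treats the regularized loss, and Section~\ref{ssec:env} deduces the result for Moreau envelopes by a rescaling.

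\subsection{The regularized loss}\label{ssec:regloss}

For $\mu>0$, let $\st_\mu$ be the minimizer of $F(\theta)+\frac\mu2\norm{\theta}_2^2$.

\begin{theorem}\label{thm:glm}
Let $K=\lceil\log_2(1/\eps)\rceil$, and let $n$ satisfy \eqref{eq:n}. There is an algorithm that runs in time $O(K\,\cT(\delta/K))$ and, with probability at least $1-\delta$, returns $\theta$ with
\[
\norm{\theta-\st_\mu}_2=O(\sqrt{L\eps}/\mu).
\]
\end{theorem}

\begin{proof}
The vector $-\mu\st_\mu$ is a subgradient of the $\sqrt L$-Lipschitz function $F$, so $\norm{\st_\mu}_2\le R_0:=\sqrt L/\mu$. Let $\Step(\bt,R,\delta)$ be $\BallMin(\ball(\bt,R),\mu,\delta)$. If $\norm{\bt-\st_\mu}_2\le R\le2R_0$, this ball contains $\st_\mu$ and lies in $\ball(0,5R_0)$, so Proposition~\ref{prop:ball} applies. By strong convexity, its conclusion gives
\[
\frac\mu2\norm{\hat\theta-\st_\mu}_2^2\le C_1R\sqrt{L\eps}.
\]
Thus $\norm{\hat\theta-\st_\mu}_2\le R/4$ whenever $R\ge R_{\min}:=32\,C_1\sqrt{L\eps}/\mu$. Apply Lemma~\ref{lem:restart} with $\mm=\id$, $\alpha=\beta=1$, and $\theta_0=0$.
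\end{proof}

\subsection{The regularized Moreau envelope}\label{ssec:env}

For $\lambda>0$, let $F_\lambda(\theta)=\inf_{\theta'}\{F(\theta')+\frac1{2\lambda}\norm{\theta-\theta'}_2^2\}$, and let $\st_{\rm env}$ minimize $F_\lambda(\theta)+\frac\mu2\norm{\theta}_2^2$.

\begin{corollary}\label{cor:env}
For every $\lambda,\mu>0$, Theorem~\ref{thm:glm} holds with $\st_{\rm env}$ in place of $\st_\mu$.
\end{corollary}

\begin{proof}
Minimize $F(\theta')+\frac1{2\lambda}\norm{\theta-\theta'}_2^2+\frac\mu2\norm{\theta}_2^2$ over $\theta$ first. The optimum is at $\theta=\theta'/(1+\lambda\mu)$, with value $F(\theta')+\frac{\mu'}2\norm{\theta'}_2^2$, where $\mu'=\mu/(1+\lambda\mu)$. Hence $\st_{\rm env}=\st_{\mu'}/(1+\lambda\mu)$. Run the algorithm of Theorem~\ref{thm:glm} with $\mu'$ and divide its output by $1+\lambda\mu$. The error is $O(\sqrt{L\eps}/(\mu'(1+\lambda\mu)))=O(\sqrt{L\eps}/\mu)$.
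\end{proof}

\begin{remark}\label{rem:lb}
The error in Theorem~\ref{thm:glm} and Corollary~\ref{cor:env} is optimal up to a constant, for all $L,\mu,\lambda$, and $n$. Take $d=1$, $y=0$, and $\gamma(v,y)=-v$. In one instance $X=0$ always. In the other, $X=\sqrt{2L/\eps}$ with probability $\eps/2$, and $X=0$ otherwise. In both, $F$ is linear, so $F_\lambda-F$ is constant. The minimizers are $0$ and $\sqrt{L\eps/2}/\mu$ respectively. By Markov's inequality, with probability at least $\frac12$ the adversary can make every sample of the second instance zero. So no estimator has error below $\frac12\sqrt{L\eps/2}/\mu$ with probability $\frac9{10}$ on both instances.
\end{remark}

\begin{thebibliography}{DKKLT22}\small
\bibitem[ABCS26]{ABCS26} D.~Adil, J.~B{\l}asiok, H.~Chen, and D.~N. Sridharan. On efficient robust regression with subquadratic samples. arXiv:2605.18042, 2026.
\bibitem[ABL17]{ABL17} P.~Awasthi, M.-F. Balcan, and P.~M. Long. The power of localization for efficiently learning linear separators with noise. \emph{J. ACM}, 2017.
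\bibitem[AW02]{AW02} R.~Ahlswede and A.~Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory}, 2002.
\bibitem[BE85]{BE85} R.~Bar-Yehuda and S.~Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Ann. Discrete Math.}, 1985.
\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem[BP21]{BP21} A.~Bakshi and A.~Prasad. Robust linear regression: optimal rates in polynomial time. \emph{STOC}, 2021.
\bibitem[CAT+20]{CAT20} Y.~Cherapanamjeri, E.~Aras, N.~Tripuraneni, M.~I. Jordan, N.~Flammarion, and P.~L. Bartlett. Optimal robust linear regression in nearly linear time. arXiv:2007.08137, 2020.
\bibitem[DHL19]{DHL19} Y.~Dong, S.~B. Hopkins, and J.~Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. \emph{NeurIPS}, 2019.
\bibitem[DKK+16]{DKK16} I.~Diakonikolas, G.~Kamath, D.~M. Kane, J.~Li, A.~Moitra, and A.~Stewart. Robust estimators in high dimensions without the computational intractability. \emph{FOCS}, 2016.
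\bibitem[DKK+19]{DKK19} I.~Diakonikolas, G.~Kamath, D.~M. Kane, J.~Li, J.~Steinhardt, and A.~Stewart. Sever: a robust meta-algorithm for stochastic optimization. \emph{ICML}, 2019.
\bibitem[DKKLT22]{DKKLT22} I.~Diakonikolas, D.~M. Kane, D.~Kongsgaard, J.~Li, and K.~Tian. Clustering mixture models in almost-linear time via list-decodable mean estimation. \emph{STOC}, 2022.
\bibitem[DKP20]{DKP20} I.~Diakonikolas, D.~M. Kane, and A.~Pensia. Outlier robust mean estimation with subgaussian rates via stability. arXiv:2007.15618, 2020.
\bibitem[DKPP23]{DKPP23} I.~Diakonikolas, D.~M. Kane, A.~Pensia, and T.~Pittas. Nearly-linear time and streaming algorithms for outlier-robust PCA. arXiv:2305.02544, 2023.
\bibitem[GLZW24]{GLZW24} C.~Gao, A.~Lowy, X.~Zhou, and S.~J. Wright. Optimal rates for robust stochastic convex optimization. arXiv:2412.11003, 2024.
\bibitem[Hub64]{Hub64} P.~J. Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.}, 1964.
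\bibitem[JLST21]{JLST21} A.~Jambulapati, J.~Li, T.~Schramm, and K.~Tian. Robust regression revisited: acceleration and improved estimation rates. arXiv:2106.11938, 2021.
\bibitem[JLT20]{JLT20} A.~Jambulapati, J.~Li, and K.~Tian. Robust sub-Gaussian principal component analysis and width-independent Schatten packing. arXiv:2006.06980, 2020.
\bibitem[KLS09]{KLS09} A.~R. Klivans, P.~M. Long, and R.~A. Servedio. Learning halfspaces with malicious noise. \emph{JMLR}, 2009.
\bibitem[LDD25]{LDD25} S.~Li, I.~Diakonikolas, and J.~Diakonikolas. Distributionally robust optimization with adversarial data contamination. arXiv:2507.10718, 2025.
\bibitem[LM21]{LM21} G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.}, 2021.
\bibitem[LRV16]{LRV16} K.~A. Lai, A.~B. Rao, and S.~Vempala. Agnostic estimation of mean and covariance. \emph{FOCS}, 2016.
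\bibitem[PJL20]{PJL20} A.~Pensia, V.~Jog, and P.-L. Loh. Robust regression with covariate filtering: heavy tails and adversarial contamination. arXiv:2009.12976, 2020.
\bibitem[PSBR20]{PSBR20} A.~Prasad, A.~S. Suggala, S.~Balakrishnan, and P.~Ravikumar. Robust estimation via robust gradient estimation. \emph{J. R. Stat. Soc. B}, 2020.
\bibitem[SCV17]{SCV17} J.~Steinhardt, M.~Charikar, and G.~Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. arXiv:1703.04940, 2017.
\bibitem[SF21]{SF21} T.~Sasai and H.~Fujisawa. Adversarial robust weighted Huber regression. arXiv:2102.11120, 2021.
\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{ssec:filter}}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:subset}}

We select the samples one at a time, in the spirit of \cite{SCV17}, using the trace exponential potential of \cite{AW02}. The selection is part of the analysis and is never computed.

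\begin{proof}
Rescale so that $L=1$, and let $\eta=\eps/d$. Starting from $\ma_0=0$, define
\[
\my_i=\frac{e^{\eta\ma_{i-1}}}{\Tr e^{\eta\ma_{i-1}}},\qquad s_i=\min\bigl\{1,\ \eps X_i^\top\my_iX_i+\eta\norm{X_i}_2^2\bigr\}.
\]
If $s_i<1$, put $i$ in $G_0$ and set $\ma_i=\ma_{i-1}+X_iX_i^\top$. Otherwise set $\ma_i=\ma_{i-1}$.

The matrix $\my_i$ is positive semidefinite, has trace one, and depends only on earlier samples. So the mean of $s_i$ given those samples is at most $2\eps$. Since $e^s\le1+2s$ on $[0,1]$, we get $\E\exp(\sum_is_i)\le e^{4\eps n}$. By Markov's inequality, $\sum_is_i\le5\eps n$ with probability at least $1-e^{-\eps n}$. In that case $G_0$ omits at most $5\eps n$ indices.

For $i\in G_0$ we have $\eta\norm{X_i}_2^2<1$, so $e^{\eta X_iX_i^\top}\preceq\id+2\eta X_iX_i^\top$. The Golden--Thompson inequality gives
\[
\frac{\Tr e^{\eta\ma_i}}{\Tr e^{\eta\ma_{i-1}}}\le1+2\eta X_i^\top\my_iX_i\le e^{2\eta s_i/\eps}.
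\]
Multiplying over $i$ yields $\eta\,\lambda_{\max}(\ma_n)\le\log d+10\eta n$. Hence $\lambda_{\max}(\ma_n)\le11n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:filter}}

The potential below is a Schatten norm, as in \cite{JLST21,DKKLT22}. The idea of using one random direction per round is from \cite{DKPP23}. The budget rule is an additive form of the usual downweighting step, and follows the local-ratio method \cite{BE85}.

\begin{algorithm}[ht]
\caption{$\Filter(\{v_i\}_{i\in[n]},\delta)$}\label{alg:filter}
\begin{algorithmic}[1]
\STATE $S\gets\{i:\norm{v_i}_2\le1\}$, and $b_i\gets1$ for all $i$
\STATE $p\gets\lceil\log_2n\rceil$, $T\gets\lceil(2p+1)\log_2n+\log_2(1/\delta)\rceil$
\FOR{$T$ rounds}
\STATE $z\gets\mm^pg$, where $\mm=\sum_{i\in S}v_iv_i^\top$ and $g\sim\mathcal N(0,\id)$
\STATE $a_i\gets\ip{v_i}{z}^2$ for all $i\in S$
\WHILE{$\sum_{i\in S}a_i>2\norm{z}_2^2$}
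\STATE Choose $j\in S$ with $a_j>0$ minimizing $s=b_j/a_j$
\STATE $b_i\gets b_i-sa_i$ for all $i\in S$, then remove $j$ from $S$
\ENDWHILE
\ENDFOR
\RETURN $S$
\end{algorithmic}
\end{algorithm}

\begin{proof}
\emph{Number of deletions.} Line 1 keeps all of $G$. Regard $b_i$ as a budget from which index $i$ pays. Budgets stay nonnegative, and an index removed in the loop has paid exactly $1$. Whenever a payment is made,
\[
\sum_{i\in S\cap G}a_i\le\norm{z}_2^2<\sum_{i\in S\cap B}a_i,
\]
so $G$ pays no more than $B$. In total $B$ pays at most $|B|$. Hence at most $|B|$ indices of $G$ are removed, and at most $2|B|$ overall.

\emph{Operator norm.} Let $S,\mm$ be the values before a round and $S',\mm'$ the values after it. Let $\Phi=\Tr\mm^{2p+1}$ and $\Phi'=\Tr(\mm')^{2p+1}$. Since $\mm'\preceq\mm$, we have $\Phi'\le\Phi$. If $u$ is a unit eigenvector of $\mm'$ with eigenvalue $\ell$, Jensen's inequality gives $u^\top\mm^{2p}u\ge(u^\top\mm u)^{2p}\ge\ell^{2p}$. Multiplying by $\ell$ and summing over an eigenbasis gives the following inequality (compare \cite{JLT20}):
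\[
\Phi'\le\Tr(\mm^{2p}\mm')=\sum_{i\in S'}\bar a_i,\qquad\text{where }\bar a_i=v_i^\top\mm^{2p}v_i.
\]
At the end of the round $\sum_{i\in S'}a_i\le2\norm{z}_2^2$. Splitting the indices according to whether $a_i<\bar a_i/16$, we obtain
\[
\Phi'\le\sum_{i\in S}\bar a_i\one_{a_i<\bar a_i/16}+32\norm{z}_2^2.
\]
Now $\ip{v_i}{z}\sim\mathcal N(0,\bar a_i)$, so each indicator has mean at most $\frac1{2\sqrt{2\pi}}<\frac14$. Also $\sum_{i\in S}\bar a_i=\Phi$ and $\E\norm{z}_2^2=\Tr\mm^{2p}$. Given the earlier rounds, therefore,
\[
\E\Phi'\le\Phi/4+32\Tr\mm^{2p}.
\]

Let $\Phi_*=d\cdot128^{2p+1}$. If $\Phi>\Phi_*$, the power mean inequality gives $\Tr\mm^{2p}\le\Phi\,(d/\Phi)^{1/(2p+1)}\le\Phi/128$, and so $\E\Phi'\le\Phi/2$. As $\Phi$ never increases, the expectation of $\Phi\one_{\Phi>\Phi_*}$ at least halves in every round. Initially $\Phi\le dn^{2p+1}$, by Line 1. By Markov's inequality, after $T$ rounds
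\[
\Pr[\Phi>\Phi_*]\le2^{-T}dn^{2p+1}/\Phi_*\le\delta.
\]
When $\Phi\le\Phi_*$, we have $\lambda_{\max}(\mm)\le128\,d^{1/(2p+1)}\le256$.

\emph{Runtime.} We compute $z$ by $p$ products with $\mm$, each in time $O(nd)$ without forming $\mm$. A payment lowers every ratio $b_i/a_i$ by the same amount, so their order does not change within a round. The while loop can thus be run by sorting these ratios once, removing the shortest prefix that ends the loop, and updating the remaining budgets once. A round costs $O(nd\log n)$, and there are $O(\log^2n+\log(1/\delta))$ rounds.
\end{proof}

\end{document}
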